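# Recovery of monotone operators from scattered samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a bounded monotone operator $T:[0,1]^d\to\mathbb R^d$, $d\ge2$, can be recovered from $n$ point values. The operator may be discontinuous and need not be a gradient. Without noise, the optimal $L^p$ error has order $n^{-1/d}$ for $p<2d/(d+1)$ and $n^{-2/((d+1)p)}$ for $p>2d/(d+1)$. It is attained by any monotone interpolant with the same bound at independent uniform locations. In $L^2$ this gives $n^{-1/(d+1)}$, while tensor grids cannot do better than $n^{-1/(2d)}$. We also obtain the minimax rates at every Gaussian noise level and the $L^p$ metric entropy of the class. The bounds on the distribution function of the error are sharp at every level. The $L^p$ bounds are sharp except at isolated critical exponents, where a logarithmic gap remains.

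*Keywords:* monotone operator, scattered approximation, sampling inequality, metric entropy, isotonic regression, minimax.

*AMS classifications:* 47H05, 41A25, 41A46, 41A63, 62G08.

## 1 Introduction

Let $\Omega=[0,1]^d$ with $d\ge2$, and let $T:\Omega\to\mathbb R^d$ be a monotone operator, meaning that
$$\langle T(x)-T(y),x-y\rangle\ge0\qquad\text{for all }x,y\in\Omega. \tag{1.1}$$
We observe $T$ at finitely many locations, possibly with noise, and wish to reconstruct it on the whole of $\Omega$.

Condition (1.1) is satisfied by subgradients of convex functions, by quadratic-cost optimal transport maps, and by many fields that have no potential. It serves as a prior in multi-output isotonic regression [4, 21], in imaging [20] and in operator learning [13].

Several neighbouring problems are well understood. For Sobolev functions, sampling inequalities bound a function by its values at scattered points [3], and random points are often optimal [18]. For real-valued convex functions, the entropy is due to Bronshtein [7]. Their sampling numbers were recently found, up to logarithms, by Bonito, Cohen, Dahmen, DeVore, Petrova and Siegel [6], who showed that tensor grids are suboptimal. Coordinatewise increasing functions are treated in [14, 15], and smooth transport maps observed through unpaired samples in [16].

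Less is known under (1.1) alone. Alberti and Ambrosio [1] proved that monotone operators have locally bounded variation. Ancona, Cannarsa and Nguyen [2] deduced the $L^1$ entropy bound $\eta^{-d}$. Interpolation with $L^\infty$ turns this into $\eta^{-pd}$ in $L^p$, which corresponds to the rate $n^{-1/(dp)}$. For gradients, the bound $\eta^{-d}$ also holds in $L^2$. It follows from [7] and an inequality of the type $\|\nabla u-\nabla v\|_2^2\lesssim\|u-v\|_\infty$ (see e.g. [10]), and we claim no novelty in that case. This argument needs a potential. To our knowledge, the following questions were open:

- What is the $L^p$ entropy of bounded monotone operators for $p>1$?
- What is the best $L^p$ error achievable from $n$ exact values, for general operators or even for gradients?
- Which locations achieve it?
- How does the optimal error depend on the noise level?

This work answers them, up to a logarithm at the critical exponents. The main step is geometric. We separate two level sets of one coordinate of $T$ by a graph over $\mathbb R^{d-1}$, which is the diagonal of a concave-convex function. Such a graph has two derivatives in an averaged uniform sense, which is enough to encode it as cheaply as a convex surface.

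Section 2 fixes the setting and Section 3 states the results. Section 4 contains the geometric construction, and Section 5 the proofs of the main results.

## 2 Problem setting

The $i$-th coordinate of a vector $x$ is $x[i]$, its Euclidean norm is $|x|$, and $\mathrm{vol}$ is the Lebesgue measure. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, always with $1\le p<\infty$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$, and on $p$ in statements about $L^p$. We set
$$\kappa=\frac{d-1}2,\qquad p_0=\frac{2d}{d+1},\qquad p_1=\frac{2(d+2)}{d+1},\qquad p_2=\frac{2d}{d-1}.$$

### 2.1 The class of operators

**Definition 2.1.** The class $\mathcal M$ consists of all maps $T:\Omega\to\mathbb R^d$ that satisfy (1.1) and $|T|\le1$. The subclass $\mathcal C$ consists of those $T\in\mathcal M$ for which there is a convex function having $T(x)$ as a subgradient at every $x\in\Omega$.

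Elements of $\mathcal M$ are continuous almost everywhere [1], hence measurable. We prove all upper bounds on $\mathcal M$ and all lower bounds on $\mathcal C$, so the rates hold for both classes.

### 2.2 The sampling model

Given locations $x_1,\dots,x_n\in\Omega$, we observe
$$Y_j=T(x_j)+\xi_j,\qquad1\le j\le n, \tag{2.1}$$
where the $\xi_j$ are independent $\mathcal N(0,\sigma^2\mathrm{Id})$ vectors and $0\le\sigma^2\le n$. The locations do not depend on the observations. For $\mathcal K\in\{\mathcal M,\mathcal C\}$, the minimax risk is
$$R_p(\mathcal K,n,\sigma)=\inf_{x_1,\dots,x_n}\ \inf_{\hat T}\ \sup_{T\in\mathcal K}\big(\mathbb E\|\hat T-T\|_p^p\big)^{1/p}.$$
For $\sigma=0$ this is the $n$-th sampling number of $\mathcal K$. As in [11], we seek bounds that are uniform in $\sigma$. They will be expressed through the nonincreasing function
$$\varepsilon_n(t)=\min\Big\{1,\Big(\frac{1+\sigma^2/t^2}{n\,t^d}\Big)^{2/(d+1)}\Big\},\qquad 0<t\le1. \tag{2.2}$$

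## 3 Main results

### 3.1 Metric entropy

All our upper bounds come from the following statement.

**Theorem 3.1.** *For all $t,\varepsilon\in(0,1]$ there is a finite family $\mathcal G(t,\varepsilon)$ of pairs $(G,E)$, where $G:\Omega\to\mathbb R^d$ and $E\subset\Omega$ are Borel and $\mathrm{vol}(E)\le\varepsilon$, such that*
$$\log\#\mathcal G(t,\varepsilon)\lesssim t^{-d}\varepsilon^{-(d-1)/2},$$
*and every $T\in\mathcal M$ satisfies $|T-G|\le t$ everywhere on $\Omega\setminus E$ for some $(G,E)\in\mathcal G(t,\varepsilon)$.*

*Proof.* See Section 5.1. ∎

Let $N_p(\eta)$ be the least number of $L^p$ balls of radius $\eta$ that cover $\mathcal K$. Let $N_p^{[\,]}(\eta)\ge N_p(\eta)$ be the least number of brackets $\{T:|T-G|\le w\text{ on }\Omega\}$ with $\|w\|_p\le\eta$ that cover $\mathcal K$.

**Corollary 3.1.** *For $\mathcal K\in\{\mathcal M,\mathcal C\}$, $p\ne p_2$ and $0<\eta\le c$,*
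$$\log N_p(\eta)\asymp\log N_p^{[\,]}(\eta)\asymp\eta^{-\max\{d,\ p(d-1)/2\}}.$$
*For $p=p_2$ the lower bound still holds, and the upper bound holds with an extra factor $\log^{(d+1)/2}(1/\eta)$.*

*Proof.* See Section 5.4. ∎

### 3.2 A sampling inequality

**Theorem 3.2.** *Let $x_1,\dots,x_n$ be independent and uniform in $\Omega$. With probability at least $1-\exp(-n^{(d-1)/(d+1)})$, the following holds for all $S,T\in\mathcal M$ and all $t>0$:*
$$\mathrm{vol}\{|S-T|>10\sqrt d\,t\}\lesssim\frac{\#\{j:|S(x_j)-T(x_j)|>t\}}n+(n\,t^d)^{-2/(d+1)}. \tag{3.1}$$
*On the same event, for every $p\neq p_0$,*
$$\|S-T\|_p\lesssim\Big(\frac1n\sum_{j=1}^n|S(x_j)-T(x_j)|^p\Big)^{1/p}+n^{-\min\{\frac1d,\frac2{(d+1)p}\}}. \tag{3.2}$$

*Proof.* See Section 5.2. ∎

### 3.3 Construction of an estimator

When $\sigma=0$, we take for $\hat T$ any element of $\mathcal M$ that interpolates the data. By the Debrunner–Flor extension theorem [9], the values of such an interpolant at any list of points can be chosen one after the other in the convex hull of the $Y_j$. Each step is a linear feasibility problem.

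When $\sigma>0$, interpolation is replaced by tests on the residuals. Let $\mathcal T$ be the finite set of scales $t=2^{-l}$, $l\ge0$, with $\varepsilon_n(t)<1$. For $t\in\mathcal T$, let $\mathcal D_t$ be the family of sets
$$D=\{x\in\Omega\setminus(E\cup E'):G(x)[i]-G'(x)[i]>3t\},$$
where $(G,E),(G',E')\in\mathcal G(t,\varepsilon_n(t))$ and $1\le i\le d$. Put $N(D)=\#\{j:x_j\in D\}$ and
$$L_t=K\,t^{-d}\varepsilon_n(t)^{-\kappa}=\frac{K\,n\,\varepsilon_n(t)}{1+\sigma^2/t^2}. \tag{3.3}$$
The constant $K$ depends only on $d$ and is fixed in Section 5.2.

**Definition 3.1.** An operator $\hat T\in\mathcal M$ is *admissible* if
$$\Big|\sum_{j:\,x_j\in D}\big(Y_j-\hat T(x_j)\big)[i]\Big|\le3\sigma\sqrt{N(D)L_t}$$
for all $t\in\mathcal T$, $D\in\mathcal D_t$ and $1\le i\le d$.

These constraints are convex but exponentially numerous. We make no claim of computational efficiency for $\sigma>0$.

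### 3.4 Convergence rates

Set $h=\big(n/(1+\sigma^2)\big)^{(d-1)/(d+1)}$.

**Theorem 3.3.** *Let $T\in\mathcal M$, and let the locations in (2.1) be independent and uniform. With probability at least $1-e^{-h}$, admissible operators exist and each of them satisfies*
$$\mathrm{vol}\{|\hat T-T|>10\sqrt d\,t\}\lesssim\varepsilon_n(t)\qquad\text{for all }t\in(0,1].$$

*Proof.* See Section 5.2. ∎

The next theorem shows that this bound is optimal at every level $t$.

**Theorem 3.4.** *For every $t\in(0,1]$, every choice of $n$ locations and every estimator $\hat T$,*
$$\sup_{T\in\mathcal C}\ \mathbb E\,\mathrm{vol}\{|\hat T-T|\ge ct\}\gtrsim\varepsilon_n(t).$$

*Proof.* See Section 5.3. ∎

**Corollary 3.2.** *Let $\mathcal K\in\{\mathcal M,\mathcal C\}$ and $0\le\sigma^2\le n$. If $p\notin\{p_0,p_1\}$, or if $\sigma=0$ and $p\ne p_0$, then*
$$R_p(\mathcal K,n,\sigma)\asymp n^{-\frac1d}+\Big(\frac{\sigma^2}n\Big)^{\frac1{d+2}}+\Big(\frac{1+\sigma^2}n\Big)^{\frac2{(d+1)p}}. \tag{3.4}$$
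*In the remaining cases the lower bound still holds, and the upper bound holds with an extra factor $\log^{1/p}(en)$.*

*Proof.* See Section 5.4. ∎

A few consequences are worth pointing out.

- Since $p_0<2<p_1$, the $L^2$ risk is determined in every dimension:
$$R_2(\mathcal K,n,\sigma)\asymp n^{-1/(d+1)}+(\sigma^2/n)^{1/(d+2)}.$$
- For $p<p_0$ the rates are those of Lipschitz maps. For larger $p$, the last term of (3.4) measures the cost of locating curved jumps. Its exponent $2/(d+1)$ is the one known for the estimation of convex sets [19].
- The locations must be scattered. A tensor grid with $n$ points misses a slab orthogonal to some axis, of width $\gtrsim n^{-1/d}$. A unit jump placed in this slab cannot be located, so the $L^p$ error is $\gtrsim n^{-1/(dp)}$. For every $p>1$ this is polynomially worse than the optimal noiseless rate.

**Remark 3.1.** We do not know whether the logarithmic factors at $p_0$, $p_1$ and $p_2$ are necessary.

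## 4 Level sets of a monotone operator

In this section $k=d-1\geq1$ and $\Omega'=[0,1]^k$. We write $x=(x',x[d])$ with $x'\in\Omega'$, and we fix $T\in\mathcal M$.

### 4.1 Separation of two levels

We first describe the place where the last coordinate of $T$ crosses a given level.

**Lemma 4.1.** *For each $a\in\mathbb R$ there are functions $\beta_a:\Omega'\to[0,1]$ and $\pi_a:\Omega'\to\mathbb R^k$, with $|\pi_a|\le1$, such that:*

1. *if $x[d]>\beta_a(x')$ then $T(x)[d]\ge a$, and if $x[d]<\beta_a(x')$ then $T(x)[d]\le a$;*
2. *for all $a,b\in\mathbb R$ and $y,z\in\Omega'$,*
$$\langle\pi_b(y)-\pi_a(z),y-z\rangle+(b-a)\big(\beta_b(y)-\beta_a(z)\big)\ge0.$$

*Proof.* We enlarge the graph of $T$ in three steps. First take its closure. Then take the convex hull of each fibre above a point $x\in\Omega$. Finally, allow the last coordinate of a value to be decreased arbitrarily when $x[d]=0$, and increased arbitrarily when $x[d]=1$. Each step preserves monotonicity. Call the resulting set $\Gamma$. The first $k$ coordinates of its values have norm at most $1$.

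Fix $y\in\Omega'$. The function $s\mapsto T(y,s)[d]$ is nondecreasing, so $I=\{s\in[0,1]:T(y,s)[d]\le a\}$ is an initial interval. If $I$ is empty, the third step provides a value above $(y,0)$ with last coordinate $a$. If $I=[0,1]$, it provides such a value above $(y,1)$. Otherwise $s=\sup I$ lies in the closures of both $I$ and $[0,1]\setminus I$. The closed graph then has two values above $(y,s)$, with last coordinates $\le a$ and $\ge a$ respectively. A convex combination of them has last coordinate $a$.

In all cases we obtain a point $\big((y,\beta_a(y)),(\pi_a(y),a)\big)\in\Gamma$. Both claims follow from the monotonicity of $\Gamma$, which contains the graph of $T$. ∎

The functions $\beta_a$ may be irregular. The next lemma inserts a more regular function between two of them. Its construction is a variant of the representations of monotone operators due to Krauss [17] and Fitzpatrick [12].

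**Lemma 4.2.** *Let $a\in\mathbb R$ and $t\in(0,1]$. There are a Lipschitz function $f:\mathbb R^k\to\mathbb R$ and maps $v,M:\mathbb R^k\to\mathbb R^k$, with $M$ monotone and $|M|\le2$, such that*
$$t\beta_a\le f\le t\beta_{a+t}\quad\text{on }\Omega' \tag{4.1}$$
*and, for all $x,y\in\mathbb R^k$,*
$$\Big|f(y)-f(x)-\tfrac12\langle v(x)+v(y),y-x\rangle\Big|\le\tfrac12\langle M(y)-M(x),y-x\rangle. \tag{4.2}$$

*Proof.* Put $b=a+t$. For $z,\zeta\in\mathbb R^k$ define
$$\Phi(z,\zeta)=\sup_{|u|\le1}\ \inf_{y\in\Omega'}\Big[t\beta_b(y)+\langle\pi_b(y),y-z\rangle-\langle u,y-\zeta\rangle\Big],\qquad f(z)=\Phi(z,z).$$
The infimum has the form $W(z,u)+\langle u,\zeta\rangle$, where $W$ is jointly concave as an infimum of affine functions. Hence $\Phi$ is concave in $z$ and convex in $\zeta$. It is finite and $1$-Lipschitz in each variable.

Let $z\in\Omega'$. Taking $y=z$ in the infimum gives $f(z)\le t\beta_b(z)$. Taking $u=\pi_a(z)$ and using Lemma 4.1(2) gives $f(z)\ge t\beta_a(z)$. This is (4.1).

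For $x\in\mathbb R^k$, choose a subgradient $u(x)$ of $\Phi(x,\cdot)$ at $x$ and a subgradient $q(x)$ of $-\Phi(\cdot,x)$ at $x$. Both have norm at most $1$, and
$$f(x)+\langle u(x),y-x\rangle\le\Phi(x,y)\le f(y)+\langle q(y),y-x\rangle.$$
Combining this with the same inequality for $x$ and $y$ exchanged, we get
$$\langle u(x)-q(y),y-x\rangle\le f(y)-f(x)\le\langle u(y)-q(x),y-x\rangle.$$
This is (4.2) with $v=u-q$ and $M=u+q$. In particular $M$ is monotone. ∎

### 4.2 Local approximation by quadratics

Let $\mathcal Q_j$ be the set of the $2^{jk}$ closed dyadic cubes of side $2^{-j}$ in $\Omega'$. We first control the right-hand side of (4.2), uniformly on each cube.

**Lemma 4.3.** *Let $M:\mathbb R^k\to\mathbb R^k$ be monotone with $|M|\le2$, and put*
$$\omega_Q=\sup_{x,y\in Q}\langle M(y)-M(x),y-x\rangle.$$
*Then $\sum_{Q\in\mathcal Q_j}\omega_Q\lesssim2^{j(k-2)}$ for all $j\geq0$.*

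*Proof.* Let $w_0=-(1,\dots,1)$, and let $w_i$ be obtained by adding $2k+1$ to the $i$-th coordinate of $w_0$, for $1\le i\le k$. Every point of $[0,1]^k$ has barycentric coordinates at least $1/(2k+1)$ in the simplex $(w_0,\dots,w_k)$.

Put $r=2^{-j}$, and write $Q=r(m+[0,1]^k)$ with $m\in I=\{0,\dots,2^j-1\}^k$. Define
$$z_i=r(m+w_i),\qquad s_{il}=\langle M(z_i)-M(z_l),z_i-z_l\rangle\ge0,\qquad S_Q=\sum_{i<l}s_{il}.$$
Take $x=\sum\lambda_iz_i$ and $y=\sum\mu_iz_i$ in $Q$, written in barycentric coordinates. Put
$$a_i=\langle M(z_i)-M(x),z_i-x\rangle\ge0,\qquad b_i=\langle M(z_i)-M(y),z_i-y\rangle\ge0.$$
Expanding gives
$$\sum_i\lambda_ia_i=\sum_{i<l}\lambda_i\lambda_ls_{il}\le S_Q.$$
Thus $a_i\le(2k+1)S_Q$, and the same bound holds for $b_i$. Expanding again,
$$\sum_i\mu_ia_i+\sum_l\lambda_lb_l=\sum_{i,l}\mu_i\lambda_ls_{il}+\langle M(y)-M(x),y-x\rangle.$$
Therefore $\omega_Q\le2(2k+1)S_Q$.

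Finally, for fixed $i$ and $l$, the sum of $s_{il}$ over all $m\in I$ equals
$$r\Big\langle\sum_{m\in I+w_i}M(rm)-\sum_{m\in I+w_l}M(rm),\ w_i-w_l\Big\rangle.$$
The two index sets are integer translates of $I$, and they differ in $O(r^{1-k})$ points. The sum is therefore $O(r^{2-k})$. ∎

Let $E_Q(f)$ be the distance in $L^\infty(Q)$ from $f$ to the polynomials of total degree at most $2$. We use the multivariate Whitney inequality [8]. It states that for $f$ continuous on a cube $Q\subset\mathbb R^k$,
$$E_Q(f)\le C_k\sup_{x,\,x+3s\in Q}|\Delta_s^3f(x)|, \tag{4.3}$$
where $\Delta_s^3f(x)=f(x+3s)-3f(x+2s)+3f(x+s)-f(x)$.

**Proposition 4.1.** *There is a constant $C_0$, depending only on $d$, such that the function $f$ of Lemma 4.2 satisfies*
$$\|f\|_{L^\infty(\Omega')}\le1,\qquad\sum_{Q\in\mathcal Q_j}E_Q(f)\le C_0\,2^{j(k-2)}\quad\text{for all }j\ge0. \tag{4.4}$$

*Proof.* The first bound follows from (4.1). Let $y_i=x+is\in Q$ for $0\le i\le3$, and put
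$$e_{il}=f(y_l)-f(y_i)-\tfrac12\langle v(y_i)+v(y_l),y_l-y_i\rangle.$$
By (4.2), $|e_{il}|\le\omega_Q/2$. The terms containing $v$ cancel in the combination
$$\tfrac13e_{03}+e_{12}-\tfrac12e_{02}-\tfrac12e_{13}=-\tfrac16\Delta_s^3f(x).$$
Hence $|\Delta_s^3f(x)|\le7\omega_Q$. We conclude with (4.3) and Lemma 4.3. ∎

### 4.3 Brackets for the separating functions

We now encode the functions satisfying (4.4) by a multiscale scheme in the style of Birman and Solomjak [5]. Because (4.4) involves uniform errors on each cube, the scheme yields pointwise brackets.

**Lemma 4.4.** *For $\delta\in(0,1]$ there are at most $\exp(C\delta^{-k/2})$ pairs of Borel functions $f^-\le f^+$ on $\Omega'$, with $\int(f^+-f^-)\le\delta$, such that every continuous $f$ satisfying (4.4) lies between the two functions of some pair.*

*Proof.* For $Q\in\mathcal Q_j$, use affine coordinates that identify $Q$ with $[0,1]^k$. Let $\Lambda_Q$ be the set of quadratics whose coefficients in these coordinates belong to $4^{-j}\mathbb Z$. Every quadratic is within $C4^{-j}$ of $\Lambda_Q$ in $L^\infty(Q)$. A ball of radius $4^{-j}R$ in $L^\infty(Q)$ contains at most $e^{C(1+R)}$ elements of $\Lambda_Q$.

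Given $f$, choose $P_Q\in\Lambda_Q$ with $\|f-P_Q\|_{L^\infty(Q)}\le E_Q(f)+C4^{-j}$. Define the integers
$$\nu_Q=\big\lceil4^j\|f-P_Q\|_{L^\infty(Q)}\big\rceil.$$
By (4.4),
$$\sum_{Q\in\mathcal Q_j}\nu_Q\le C2^{jk}. \tag{4.5}$$
There are at most $\exp(C2^{jk})$ sequences of $2^{jk}$ nonnegative integers satisfying (4.5).

If $Q^*$ is the parent of $Q$, then
$$\|P_Q-P_{Q^*}\|_{L^\infty(Q)}\le4^{-j}(\nu_Q+4\nu_{Q^*}).$$
Suppose the data at level $j-1$ and the integers at level $j$ are given. The number of choices for $(P_Q)_{Q\in\mathcal Q_j}$ is then at most
$$\exp\Big(C\sum_{Q\in\mathcal Q_j}(1+\nu_Q+4\nu_{Q^*})\Big)\le\exp(C'2^{jk}).$$
At level $0$ the number of choices is bounded, since $|f|\le1$. As $k\ge1$, the data at levels $0,\dots,J$ take at most $\exp(C2^{Jk})$ values in total.

On each $Q\in\mathcal Q_J$ put $f^\pm=P_Q\pm4^{-J}\nu_Q$, assigning common faces by a fixed rule. Then $f^-\le f\le f^+$, and $\int(f^+-f^-)\le C4^{-J}$ by (4.5). Take the least $J\ge0$ with $C4^{-J}\le\delta$. ∎

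## 5 Proofs of the main results

### 5.1 Proof of Theorem 3.1

We first approximate the last coordinate of $T$. Put
$$t_0=\frac t{2\sqrt d},\qquad L=\lfloor1/t_0\rfloor+1,\qquad a_l=lt_0.$$
For $-L\le l\le L$, let $f_l$ be given by Lemma 4.2 with parameters $(a_l,t_0)$. By Proposition 4.1, $f_l$ lies in one of the brackets $[f_l^-,f_l^+]$ of Lemma 4.4, which we apply with $\delta=c\,\varepsilon t^2$. From (4.1) and Lemma 4.1(1),
$$\begin{aligned}t_0x[d]>f_l^+(x')&\ \Longrightarrow\ T(x)[d]\ge a_l,\\ t_0x[d]<f_l^-(x')&\ \Longrightarrow\ T(x)[d]\le a_{l+1}.\end{aligned} \tag{5.1}$$

Let $E_d$ be the set of $x\in\Omega$ such that $f_l^-(x')\le t_0x[d]\le f_l^+(x')$ for some $l$. For $c$ small enough,
$$\mathrm{vol}(E_d)\le(2L+1)\,\delta/t_0\le\varepsilon/d.$$

Define $G(x)[d]=a_l$, where $l$ is the largest index with $t_0x[d]>f_l^+(x')$, and $l=-L$ if there is none. Since $a_{-L}<-1$, we always have $T(x)[d]\ge a_l$. Since $a_L>1$, it follows that $l<L$. If $x\notin E_d$, then $t_0x[d]<f_{l+1}^-(x')$, so $T(x)[d]\le a_{l+2}$ by (5.1). Thus
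$$|T(x)[d]-G(x)[d]|\le2t_0\qquad\text{outside }E_d.$$

Repeat this for each coordinate, and let $E$ be the union of the $d$ exceptional sets. Then $\mathrm{vol}(E)\le\varepsilon$ and $|T-G|\le t$ outside $E$. The pair $(G,E)$ depends only on a list of $d(2L+1)$ brackets. The logarithm of the number of such lists is at most
$$C\,t^{-1}(\varepsilon t^2)^{-(d-1)/2}=C\,t^{-d}\varepsilon^{-(d-1)/2}.\qquad∎$$

### 5.2 Upper bounds on the error

If $\mathcal T$ is empty, then $\varepsilon_n\equiv1$ and all the upper bounds are trivial. We therefore assume $\mathcal T\ne\emptyset$, which implies $h>1$.

**Choice of $K$.** For $t\in\mathcal T$, (2.2) and (3.3) give
$$L_t=K\,t^{-\frac2{d+1}}\Big(\frac n{t^2+\sigma^2}\Big)^{\frac{d-1}{d+1}}\ge K\,t^{-\frac2{d+1}}h.$$
By this bound and Theorem 3.1, we can fix $K=K(d)$ so large that
$$\#\mathcal D_t\le e^{L_t}\quad\text{for all }t\in\mathcal T,\qquad(1+2d)\sum_{t\in\mathcal T}e^{-L_t}\le e^{-h}. \tag{5.2}$$

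**Control of the locations.** If $n\,\mathrm{vol}(D)>16L_t$, Chernoff's inequality gives $\mathbb P\big(N(D)\le n\,\mathrm{vol}(D)/2\big)\le e^{-2L_t}$. Hence, outside an event of probability at most $\sum_te^{-L_t}$,
$$n\,\mathrm{vol}(D)\le\max\{2N(D),16L_t\}\qquad\text{for all }t\in\mathcal T,\ D\in\mathcal D_t. \tag{5.3}$$

**Control of the noise.** Fix the locations. By the Gaussian tail bound, outside an event of probability at most $2d\sum_te^{-L_t}$,
$$\Big|\sum_{j:\,x_j\in D}\xi_j[i]\Big|\le2\sigma\sqrt{N(D)L_t}\qquad\text{for all }t\in\mathcal T,\ D\in\mathcal D_t,\ 1\le i\le d. \tag{5.4}$$

The next lemma links these two events to the error.

**Lemma 5.1.** *Let $S,T\in\mathcal M$ and $t\in\mathcal T$. Apart from a set of measure at most $2\varepsilon_n(t)$, the set $\{|S-T|>5\sqrt d\,t\}$ is covered by $2d$ sets $D\in\mathcal D_t$. For each of them there are an index $i$ and a sign such that $\pm(S-T)[i]>t$ everywhere on $D$.*

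*Proof.* Let $(G,E)$ and $(G',E')$ be pairs of $\mathcal G(t,\varepsilon_n(t))$ that approximate $S$ and $T$. Consider the $2d$ sets
$$D_i^\pm=\{x\in\Omega\setminus(E\cup E'):\pm(G-G')(x)[i]>3t\}.$$
They belong to $\mathcal D_t$, and $\pm(S-T)[i]>t$ on $D_i^\pm$. If $x\notin E\cup E'$ and $|S(x)-T(x)|>5\sqrt d\,t$, some coordinate of $S(x)-T(x)$ exceeds $5t$ in absolute value. Then $x$ belongs to one of these sets. ∎

We will also use the following elementary estimate, for $\tau\in(0,1]$ and $s>0$:
$$\int_0^1t^{p-1}\min\{1,(\tau/t)^s\}\,dt\le C_{p,s}\begin{cases}\tau^p+\tau^s&\text{if }p\ne s,\\ \tau^p\log(e/\tau)&\text{if }p=s.\end{cases} \tag{5.5}$$

**Proof of Theorem 3.2.** Take $\sigma=0$ and assume (5.3). Let $t\in\mathcal T$, and let $D$ be one of the sets of Lemma 5.1. Every location in $D$ satisfies $|S(x_j)-T(x_j)|>t$. Since $L_t=Kn\varepsilon_n(t)$, we obtain (3.1) with $5\sqrt d$ in place of $10\sqrt d$. For dyadic $t\le1$ outside $\mathcal T$, this bound is trivial.

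For an arbitrary $t\le1$, apply the bound at the dyadic scale in $[t,2t)$. For $t>1$, the set in (3.1) is empty. This proves (3.1).

To get (3.2), note that the left-hand side of (3.1) is at most $1$. Integrate against $t^{p-1}dt$ and use (5.5) with $(\tau,s)=(n^{-1/d},p_0)$. ∎

**Proof of Theorem 3.3.** By (5.2), the events (5.3) and (5.4) both hold with probability at least $1-e^{-h}$. Then $T$ is admissible.

Let $\hat T$ be admissible and let $t\in\mathcal T$. Let $D$ be one of the sets given by Lemma 5.1 for the pair $(\hat T,T)$, with index $i$. Then
$$tN(D)\le\Big|\sum_{j:\,x_j\in D}(\hat T-T)(x_j)[i]\Big|\le5\sigma\sqrt{N(D)L_t},$$
so $N(D)\le25\sigma^2L_t/t^2$. By (5.3) and (3.3),
$$\mathrm{vol}(D)\le50\,(1+\sigma^2/t^2)\,L_t/n=50K\varepsilon_n(t).$$
Lemma 5.1 now gives the claim at the scales of $\mathcal T$. It extends to all $t\in(0,1]$ as in the previous proof. ∎

### 5.3 Lower bounds

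We build a family of subgradients that can be modified independently on many small caps.

**Lemma 5.2.** *Let $t\in(0,1]$, $\delta\in(0,1/4]$ and $x_1,\dots,x_n\in\Omega$. There are $m\asymp t^{-d}\delta^{-\kappa}$ disjoint sets $A_1,\dots,A_m\subset\Omega$, of equal measure $\asymp\delta/m$, and operators $T_\theta\in\mathcal C$ indexed by $\theta\in\{0,1\}^m$, such that:*

1. *$T_\theta$ depends only on $\theta[l]$ on $A_l$, and does not depend on $\theta$ outside $\bigcup_lA_l$;*
2. *changing $\theta[l]$ changes $T_\theta(x)$ by a vector of norm between $t/(30\sqrt d)$ and $t$, at every $x\in A_l$;*
3. *$\sum_lN(A_l)\lesssim n\delta$.*

*Proof.* **One cell.** The convex function $\psi(y)=\max\{0,|y|^2-1\}$ has the subgradient $V(y)=0$ for $|y|\le1$ and $V(y)=2y$ for $|y|>1$. For a unit vector $e$, put $\ell_e(y)=\langle e,y\rangle-1+\delta$ and
$$B_e=\{\ell_e>\psi\}=\big\{y:\langle e,y\rangle>1-\delta,\ |y-e/2|^2<\tfrac14+\delta\big\}.$$
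This is a cap, of height between $\delta$ and $2\delta$, of a ball whose radius lies between $1/2$ and $1$. Hence $\mathrm{vol}(B_e)\asymp\delta^{\kappa+1}$. For $y\in B_e$ we have
$$|y-e|^2<1+\delta-\langle e,y\rangle<2\delta\qquad\text{and}\qquad1\le|e-V(y)|\le2.$$
Let $\mathcal E$ be a maximal $\sqrt{8\delta}$-separated set of unit vectors. Then $\#\mathcal E\asymp\delta^{-\kappa}$, and the caps $B_e$, $e\in\mathcal E$, are disjoint.

For $F\subset\mathcal E$, let $\psi_F$ be the maximum of $\psi$ and the $\ell_e$ with $e\in F$. Let $V_F=e$ on $B_e$ for $e\in F$, and $V_F=V$ elsewhere. Then $V_F(y)$ is a subgradient of $\psi_F$ at every $y$, and $|V_F(y)-2y|\le2$. The function $\chi_F(y)=\psi_F(y)-|y|^2+1$ is supported in the open ball of radius $2$.

**Many cells.** Put $\rho=t/10$. Given a shift $s\in[0,5\rho)^d$, consider the centres
$$z=s+2\rho(1,\dots,1)+5\rho\iota,\qquad\iota\in\{0,\dots,\lfloor1/t\rfloor-1\}^d.$$
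The balls of radius $2\rho$ around these centres are disjoint and lie in $\Omega$. Choose a subset $F_z\subset\mathcal E$ for each centre, and let $\theta$ encode these choices. Define
$$U_\theta(x)=|x|^2+\rho^2\sum_z\chi_{F_z}\big((x-z)/\rho\big).$$
Near any point, $U_\theta$ equals either $|x|^2$ or the sum of $\rho^2\psi_{F_z}((x-z)/\rho)$ and an affine function. It is therefore convex. With $y_z=(x-z)/\rho$, it has the subgradient
$$2x+\rho\sum_z\big(V_{F_z}(y_z)-2y_z\big),$$
whose norm is at most $3\sqrt d$ on $\Omega$. Let $T_\theta$ be this subgradient divided by $3\sqrt d$, and let the $A_l$ be the sets $z+\rho B_e$. Properties 1 and 2 follow.

**Choice of the shift.** If $s$ is uniform, a fixed point lies in $\bigcup_lA_l$ with probability at most $5^{-d}\sum_{e\in\mathcal E}\mathrm{vol}(B_e)\lesssim\delta$. Hence some shift satisfies property 3. ∎

**Proof of Theorem 3.4.** We follow Assouad's method [22]. Apply Lemma 5.2 with $\delta=c_0\varepsilon_n(t)$, where $c_0\le1/4$ is a small constant. By property 3 and (2.2), at least half of the indices $l$ satisfy
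$$N(A_l)\le C\,n\,t^d\delta^{\kappa+1}\le C\,c_0^{\kappa+1}(1+\sigma^2/t^2)\le\tfrac14(1+\sigma^2/t^2).$$

Fix such an index $l$, and let $\theta$ and $\theta'$ differ only at $l$. If $N(A_l)=0$, the two laws of the observations coincide. Otherwise $\sigma^2/t^2\ge3$, and so $N(A_l)\le\sigma^2/(3t^2)$. The Kullback–Leibler divergence between the two laws is then at most $N(A_l)t^2/(2\sigma^2)\le1/6$. By Pinsker's inequality, their total variation distance is at most $1/2$.

With $c=1/(60\sqrt d)$, property 2 gives, for every $x\in A_l$,
$$\mathbb P_\theta\big(|\hat T(x)-T_\theta(x)|\ge ct\big)+\mathbb P_{\theta'}\big(|\hat T(x)-T_{\theta'}(x)|\ge ct\big)\ge\tfrac12.$$
Average over $\theta$, integrate over $A_l$ and sum over the selected indices. This yields
$$\max_\theta\ \mathbb E_\theta\,\mathrm{vol}\{|\hat T-T_\theta|\ge ct\}\ge\frac m8\,\mathrm{vol}(A_1)\gtrsim\varepsilon_n(t).\qquad∎$$

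### 5.4 Proofs of the corollaries

**Proof of Corollary 3.1.** Fix a dyadic $\tau\le1$ and an exponent $s>0$. Given $T\in\mathcal M$, choose an approximating pair $(G_t,E_t)\in\mathcal G(t,(\tau/t)^s)$ for each dyadic $t\in[\tau,1]$.

At a point $x$, let $w(x)$ be the smallest such $t$ with $x\notin E_t$, and put $G(x)=G_{w(x)}(x)$. If there is no such $t$, put $w(x)=1$ and $G(x)=0$. Then $|T-G|\le w$ on $\Omega$. Moreover,
$$\|w\|_p^p\lesssim\sum_tt^p(\tau/t)^s,\qquad\log\#\{(G,w)\}\lesssim\sum_tt^{-d}(t/\tau)^{s\kappa}.$$
Recall that $p_2=d/\kappa$. There are three cases.

- If $p<p_2$, take $s\in(p,p_2)$. The two sums are $O(\tau^p)$ and $O(\tau^{-d})$.
- If $p>p_2$, take $s\in(p_2,p)$. They are $O(\tau^s)$ and $O(\tau^{-s\kappa})$.
- If $p=p_2$, take $s=p$. They are $O(\tau^p\log(e/\tau))$ and $O(\tau^{-d}\log(e/\tau))$.

Choosing $\tau$ so that the bound on $\|w\|_p^p$ is of order $\eta^p$, and at most $\eta^p$, gives the stated upper bounds.

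For the lower bounds, use Lemma 5.2 and the Varshamov–Gilbert lemma [22]. The latter provides, for $m\ge8$, at least $2^{m/8}$ elements of $\{0,1\}^m$ at pairwise Hamming distance at least $m/8$. The corresponding operators are at pairwise $L^p$ distance $\gtrsim t\delta^{1/p}$. The choice $\delta=1/4$, $t=C\eta$ gives $\log N_p(\eta)\gtrsim\eta^{-d}$. The choice $t=1$, $\delta=C\eta^p$ gives $\log N_p(\eta)\gtrsim\eta^{-p\kappa}$. ∎

**Proof of Corollary 3.2.** By Theorem 3.4, $R_p^p\gtrsim t^p\varepsilon_n(t)$ for every $t\in(0,1]$. The three terms of (3.4) are obtained with $t=n^{-1/d}$, $t=(\sigma^2/n)^{1/(d+2)}$ (if $\sigma>0$) and $t=1$.

For the upper bound, fix locations satisfying (5.3). If $\sigma=0$, take any interpolant in $\mathcal M$. If $\sigma>0$, fix a sequence in $\mathcal M$ whose vectors of values at the locations are dense in the set of all such vectors. Let $\hat T$ be its first admissible element, and $\hat T=0$ if there is none. This estimator is measurable. On the event (5.4) an admissible element exists, because Definition 3.1 allows $3\sigma$ where (5.4) has $2\sigma$.

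The proof of Theorem 3.3 then gives
$$\mathbb E\|\hat T-T\|_p^p\lesssim\int_0^1t^{p-1}\varepsilon_n(t)\,dt+e^{-h}.$$
The last term satisfies $e^{-h}\lesssim h^{-1/\kappa}=\big((1+\sigma^2)/n\big)^{2/(d+1)}$. For the integral, put $\tau_0=n^{-1/d}$ and $\tau_1=(\sigma^2/n)^{1/(d+2)}$. Then
$$\varepsilon_n(t)\le\min\{1,(\tau_0/t)^{p_0}\}+\min\{1,(\tau_1/t)^{p_1}\},$$
where the second term vanishes if $\sigma=0$. Two applications of (5.5) give (3.4) away from the critical exponents.

At $p=p_0$ the extra factor is $\log(e/\tau_0)\lesssim\log(en)$. At $p=p_1$ we may first replace $\tau_1$ by $\max\{\tau_0,\tau_1\}$, and the extra factor is again at most $C\log(en)$. ∎
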